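\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=28mm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\diag}{{\rm diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Bases of quasisimple linear groups: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite vector space, and let $G\le GL(V)$ be a group whose layer is quasisimple and absolutely irreducible. Lee and Liebeck showed that $G$ has a base of size at most 6, unless it is an alternating or classical group on its natural module. We replace 6 by 4, which is best possible, and list the groups that need four vectors. For groups of Lie type in defining characteristic we find all cases in which two vectors do not suffice, together with their exact base sizes.
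\end{abstract}
\maketitle

\section{Introduction}

A {\it base} for a finite linear group $G\le GL(V)$ is a set of vectors fixed pointwise by no non-identity element of $G$, and $b(G)$ denotes the least size of a base. Bounds for $b(G)$ when the layer $E(G)$ is quasisimple are a basic ingredient in the proof of Pyber's conjecture \cite{DHM} and in its explicit form \cite{HLM}. Lee and Liebeck \cite{LL} proved that if $E(G)$ is quasisimple and absolutely irreducible, then $b(G)\le 6$ apart from the natural modules for alternating and classical groups. They suggested that the constant could be lowered.

Better bounds are known for several classes of groups. Alternating and sporadic groups are treated in \cite{FOS,FMOW}. Lee \cite{L1} determined $b(G)$ for groups of Lie type in cross characteristic. In \cite{L2} she studied regular orbits of $L_n(q)$ in defining characteristic, and proved $b(G)\le 5$ for these groups. A sequel on the other groups of Lie type is announced in \cite{L2}, but we are not aware that it has appeared, and for those groups 6 seems to be the best general bound on record. For algebraic groups, generic stabilisers were found by Guralnick and Lawther \cite{GL}; however, a generic tuple of vectors need not exist over a given finite field.

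Our first result gives the optimal constant and all the extremal cases. Write $V_d(q)$ for a $d$-dimensional space over $\F_q$, and $G_0$ for the simple group $E(G)/Z(E(G))$. We regard $Sp_{2l}(q)$ as $\Omega_{2l+1}(q)$ when $q$ is even. For $(G_0,d,q)=(L_6(3),15,3)$ or $(PSp_6(3),13,3)$, let $\hat E=E(G).2$ be the group of $\F_3$-points of the image of the algebraic group $SL_6$ or $Sp_6$ in $GL_d$.

\begin{theorem}\label{main}
Let $V=V_d(q)$, where $q$ is a power of the prime $p$, and let $G\le GL(V)$ have $E(G)$ quasisimple and absolutely irreducible. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $E(G)={\rm Alt}_m$ and $V$ is its fully deleted permutation module over $\F_q$;
\item[{\rm (ii)}] $E(G)$ is a classical group of dimension $d$ over a subfield of $\F_q$, acting naturally;
\item[{\rm (iii)}] $b(G)\le 3$;
\item[{\rm (iv)}] one of the following holds, and in each of these cases $b(G)=4$:
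\begin{itemize}
\item[{\rm (a)}] $(G_0,d)=(\Omega_7(q),8)$, $(P\Omega_{10}^+(q),16)$ or $(E_6(q),27)$;
\item[{\rm (b)}] $(G_0,d)=(L_6(q),15)$, and either $q\ge 4$, or $q=3$ and $G\ge \hat E$;
\item[{\rm (c)}] $(G_0,d,q)=(\Omega_8^+(2),8,3)$.
\end{itemize}
\end{itemize}
\end{theorem}

We call $V$ {\it natural} in cases (i) and (ii). These are conditions on the linear group $E(G)$, so they include, for example, the 6-dimensional module for $L_4(q)$ and the spin modules for $P\Omega_8^+(q)$.

Most of the work goes into a stronger statement. Let $\Lie(p)$ be the set of simple groups of Lie type in characteristic $p$, where $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded only as $L_2(9)$, $U_3(3)$ and $L_2(8)$. In Table \ref{tab}, $W$ is the natural module, $V$ is a space over $\F_q$, and modules are listed up to automorphisms of $G_0$.

\begin{theorem}\label{two}
Let $G,V$ be as in Theorem $\ref{main}$, with $V$ not natural.
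\begin{itemize}
\item[{\rm (i)}] If $G_0\in \Lie(p)$, then $b(G)\le 2$ unless $(G_0,V)$ is in Table $\ref{tab}$.
\item[{\rm (ii)}] For the pairs in Table $\ref{tab}$ we have $b(G)=b$, except in the following cases, where $b(G)=b-1$:
\begin{itemize}
\item[{\rm (a)}] $(G_0,V)=(L_6(q),\wedge^2W)$ or $(PSp_6(q),V(\lambda_2))$, and either $q=2$, or $q=3$ and $G\not\ge\hat E$;
\item[{\rm (b)}] $G=L_3(4)<GL_9(2)$ or $G=U_6(2)<GL_{20}(2)$.
\end{itemize}
\item[{\rm (iii)}] If $G_0\notin \Lie(p)$, then $b(G)\le 2$ unless $d\le 24$ and $q\le 25$.
\end{itemize}
\end{theorem}

\begin{table}[h]
\caption{}\label{tab}
\[
\begin{array}{|l|l|l|c|}
\hline
G_0 & V & d & b\\
\hline
L_n(q),\ n\ge5,\ n\ne6 & \wedge^2W & \frac12n(n-1) & 3\\
L_6(q) & \wedge^2W & 15 & 4\\
L_n(q^2),\ n\ge 3 & W\otimes W^{(q)} & n^2 & 3\\
L_6(q),\ U_6(q) & \wedge^3W & 20 & 3\\
PSp_6(q) & V(\lambda_2) & 14-\delta_{p,3} & 3\\
\Omega_7(q) & \hbox{spin} & 8 & 4\\
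P\Omega_8^-(q^{1/2}) & \hbox{spin} & 8 & 3\\
\Omega_9(q) & \hbox{spin} & 16 & 3\\
P\Omega_{10}^+(q) & \hbox{spin} & 16 & 4\\
P\Omega_{12}^+(q) & \hbox{spin} & 32 & 3\\
G_2(q) & \hbox{minimal} & 7-\delta_{p,2} & 3\\
F_4(q) & \hbox{minimal} & 26-\delta_{p,3} & 3\\
E_6(q) & \hbox{minimal} & 27 & 4\\
E_7(q) & \hbox{minimal} & 56 & 3\\
\hline
\end{array}
\]
\end{table}

\begin{corollary}
If $V$ is not natural and $d>56$, then $b(G)\le2$, except that $b(G)=3$ for $L_n(q)$ on $\wedge^2W$ and for $L_n(q^2)$ on $W\otimes W^{(q)}$.
\end{corollary}

Among the finitely many modules left in Theorem \ref{two}(iii), those for groups of Lie type are settled in \cite{L1}. For some alternating and sporadic groups extended by scalars we do not decide between $b(G)=2$ and $b(G)=3$. Nor do we decide when $b(G)=1$.

Our main method is constructive. Using Kempf's theory of instability \cite{Ke}, we write down two vectors whose stabilisers normalise opposite Borel subgroups. The construction depends only on the set of weights of $V$, so small fields need no special treatment. This is done in Section \ref{borel}. The modules with too few weights are handled in Section \ref{small}, and the theorems are deduced in Section \ref{proof}. Some of the results we quote rely on computer calculations; our own arguments do not.

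\section{Preliminary lemmas}

Throughout, $E=E(G)$, $Z=\F_q^*$, $N=N_{GL(V)}(E)$, $K=\bar\F_q$ and $\bar V=V\otimes K$. Thus $b(E)\le b(G)\le b(N)$, and $N/Z$ is the stabiliser in $\Aut(E)$ of the isomorphism class of $V$. For $x\in GL(\bar V)$, let $\kappa(x)$ be the least codimension of an eigenspace of $x$. We begin with the usual counting argument (compare \cite[Section 4]{LL}).

\begin{lem}\label{count}
Let $\mathcal P$ be the set of elements of prime order in $N/Z$. If $2\sum_{x\in\mathcal P}q^{-2\kappa(x)}<1$, then $b(N)\le2$. In particular this holds if $\kappa(x)\ge k$ for all $x\in \mathcal P$ and $q^{2k}\ge 2|N/Z|$.
\end{lem}

\begin{proof}
A pair that is not a base lies in an eigenspace of some $x\in\mathcal P$. If $x$ has order $r$, it has at most $r$ eigenspaces, and these are shared by the $r-1$ generators of $\la x\ra$. So the stated expression bounds the proportion of such pairs.
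\end{proof}

\begin{lem}\label{ext}
Suppose $V=V_0\otimes\F_q$, where $V_0$ is an $E$-module over a proper subfield $\F_{q_1}$. Let $N_0=N_{GL(V_0)}(E)$ and $\theta\in\F_q\setminus\F_{q_1}$.
\begin{itemize}
\item[{\rm (i)}] Let $v_1,v_2\in V_0$ be independent, and let $g\in GL(V_0)$ have $v_1+\theta v_2$ as an eigenvector. Then $g$ stabilises the plane $\la v_1,v_2\ra\le V_0$. If $g$ fixes a $1$-space in this plane, it acts on the plane as a scalar.
\item[{\rm (ii)}] If $b(N_0)\le3$, then $b(N)\le2$. The same holds if $N_0$ has a base $v_1,\dots,v_4$ such that the stabiliser in $N_0$ of the plane $\la v_1,v_2\ra$ fixes a $1$-space in it.
\end{itemize}
\end{lem}

\begin{proof}
(i) The Galois conjugates of $v_1+\theta v_2$ are eigenvectors which span the plane. If $g$ fixes a 1-space in it, the eigenvalue lies in $\F_{q_1}$, and we compare coefficients of $1$ and $\theta$.

(ii) We have $N=ZN_0$. Let $v_1,\dots,v_4$ be a base for $N_0$, with $v_4=0$ in the first case. Suppose $g\in N_0$ multiplies both $v_1+\theta v_2$ and $v_3+\theta v_4$ by $\gamma$. Then $\gamma\in\F_{q_1}$, by (i) in the second case. So $\gamma^{-1}g\in N_0$ fixes every $v_i$, and is trivial.
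\end{proof}

The next bound is due to Guralnick and Lawther; it is a restatement of \cite[Lemma 2.3]{LL}.

\begin{lem}\label{wts}
Let $\bar G$ be a simple algebraic group acting on $V(\lambda)$, with $\lambda$ restricted. Suppose that for each root $\alpha$ there are at least $k$ distinct weights $\mu$ with $(\mu,\alpha)>0$. Then $\kappa(x)\ge k$ for every non-central semisimple or unipotent $x\in\bar G$.
\end{lem}

\begin{lem}\label{tens}
Let $x_i\in GL_{d_i}(K)$ satisfy $\kappa(x_i)\ge k_i$, where $k_i\le \frac12d_i$ $(i=1,2)$. Then $\kappa(x_1\otimes x_2)\ge k_1d_2+k_2d_1-2k_1k_2$.
\end{lem}

\begin{proof}
Let $a_i(\delta,s)$ be the number of Jordan blocks of $x_i$ with eigenvalue $\delta$ and size at least $s$. These numbers are at most $d_i-k_i$ and have sum $d_i$. The $\gamma$-eigenspace of $x_1\otimes x_2$ has dimension $\sum_{\delta,s}a_1(\delta,s)a_2(\gamma/\delta,s)$, which is therefore at most $(d_1-k_1)(d_2-k_2)+k_1k_2$.
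\end{proof}

\begin{lem}\label{lee}
Suppose $V$ is not natural.
\begin{itemize}
\item[{\rm (i)}] Let $G_0$ be of Lie type, with $G_0\notin\Lie(p)$. Then $b(G)\le3$, except that $b(G)=4$ when $(G_0,d,q)=(\Omega_8^+(2),8,3)$. If $b(G)\ge3$, then $d\le10$ and $q\le5$.
\item[{\rm (ii)}] Let $G_0=L_n(q_0)\in\Lie(p)$. Then $b(G)\le2$ unless, up to automorphisms, $V$ is $S^2W$ ($p$ odd), $\wedge^2W$, $\wedge^3W$ $(n=6)$ or $W\otimes W^{(q)}$ $(q_0=q^2)$.
\end{itemize}
\end{lem}

\begin{proof}
These are read off from \cite[Corollary 1.2]{L1} and \cite[Theorem 1.1]{L2}.
\end{proof}

\section{Bases from opposite Borel subgroups}\label{borel}

Let $G_0\in\Lie(p)$, not a Suzuki or Ree group. Then $E$ is a quotient of $\bar G^F$, where $\bar G$ is a simply connected simple algebraic group of rank $l$ and $F$ is a Frobenius map for an $\F_{q_0}$-structure. Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup $B$. We use Bourbaki's notation $\alpha_i,\lambda_i,\e_i$. Let $w_0$ be the longest element of the Weyl group, and $\tau$ the symmetry of the Dynkin diagram induced by $F$.

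When $p=2$ we use type $C_l$ in place of $B_l$. Call $p$ {\it special} if $(\bar G,p)=(C_l,2)$, $(F_4,2)$ or $(G_2,3)$. A non-zero restricted weight is {\it basic} if $p$ is not special, or if it is supported on simple roots of a single length.

In this section $\bar V=V(\lambda)$, where $\lambda$ is basic and fixed by $\tau$, and $q=q_0$. Let $\Lambda$ be the set of weights of $\bar V$. The {\it support} of a vector is the set of weights in which it has a non-zero component. Let $\Gamma$ be the group of graph automorphisms of the algebraic group $\bar G$ that fix $\lambda$ and commute with $\tau$. Then $N\le K^*\bar G\,\Gamma$.

\begin{thm}\label{basic}
With this notation, suppose $G_0$ is not a linear group $L_n(q)$ and $V$ is not natural. Then $b(N)\le2$, unless $V$ is one of the following, up to automorphisms:
\begin{itemize}
\item[{\rm (1)}] $V(\lambda_2)$ for $PSp_{2l}(q)$, $l\ge3$;
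\item[{\rm (2)}] $V(\lambda_3)$ for $PSp_6(q)$ ($p$ odd) or $U_6(q)$;
\item[{\rm (3)}] a spin module for $\Omega_n(q)$ or $P\Omega_n^+(q)$, $n\le14$;
\item[{\rm (4)}] the minimal module for $G_2(q)$, $F_4(q)$, $E_6(q)$ or $E_7(q)$.
\end{itemize}
\end{thm}

We shall deduce this from the following criterion.

\begin{thm}\label{crit}
Let $f\in X(T)\otimes\mathbb Q$ be strictly dominant and fixed by $\Gamma$, and put
\[
S=\{\mu\in\Lambda:(f,\mu)=1\},\qquad \Lambda^+=\{\mu\in\Lambda:(f,\mu)\ge1\}.
\]
Then $b(N)\le 2$, provided that
\begin{itemize}
\item[{\rm (a)}] $f$ is a non-negative linear combination of $S$;
\item[{\rm (b)}] the differences of the weights in $\Lambda^+$ generate the root lattice;
\item[{\rm (c)}] if $\tau=1$, some subset $Y$ of $\Lambda^+\setminus S$ has trivial stabiliser in $\Gamma$.
\end{itemize}
If $\Gamma=1$, one may replace $\Lambda^+$ by $\Lambda^+\cup w_0S$ in {\rm (b)}.
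\end{thm}

\subsection{Proof of Theorem \ref{crit}}

We identify rational characters and cocharacters of each maximal torus by the invariant inner product. The next lemma is a form of the Kirwan--Ness criterion \cite{Ki,Ne}. We include a proof, since we need it in all characteristics.

\begin{lem}\label{kempf}
Let $\chi$ be a cocharacter of $\bar G$, with parabolic subgroup $P(\chi)$ and centraliser $L$. Let $v=v_1+v'\in\bar V$, where $v_1\ne0$ has $\chi$-weight $k>0$ and $v'$ is a sum of vectors of larger $\chi$-weight. Suppose that for every maximal torus $T'$ of $L$, $\chi$ is a non-negative combination of the $T'$-support of $v_1$. Then the stabiliser of $\la v\ra$ in $K^*\bar G\,\Gamma$ normalises $P(\chi)$.
\end{lem}

\begin{proof}
For a cocharacter $\psi\neq 0$, let $m(\psi)$ be the least $\psi$-weight occurring in $v$, divided by $|\psi|$. Thus $m(\chi)=k/|\chi|>0$. By Kempf's theorem \cite[Theorem 3.4]{Ke}, $m$ attains a maximum, all maximising cocharacters have the same parabolic subgroup $P$, and every maximal torus of $P$ contains one of them. As $P$ is canonically attached to $\la v\ra$, it suffices to show that $P=P(\chi)$.

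The group $P\cap P(\chi)$ contains a maximal torus $T'$ of $\bar G$. Applying an element of $R_u(P(\chi))$ to $v$ does not change $v_1$, so we may assume that $T'\le L$. Write $\chi=\sum a_\mu\mu$, summed over the support of $v_1$, with $a_\mu\ge0$. Then $|\chi|^2=k\sum a_\mu$. So for a cocharacter $\psi$ of $T'$,
\[
m(\psi)\le \frac{k\,(\chi,\psi)}{|\chi|^2\,|\psi|}\le m(\chi),
\]
with equality only if $\psi$ is a positive multiple of $\chi$. Hence $P=P(\chi)$.
\end{proof}

Now assume the hypotheses of Theorem \ref{crit}. Since $\Lambda^+$ is $\tau$-stable, some $v\in V$ has support $\Lambda^+$. Let $w\in V$ be any vector whose support contains $w_0S$ and lies in $w_0\Lambda^+$. By (a) and Lemma \ref{kempf}, applied to multiples of $f$ and $w_0f$, the group $N_{v,w}$ normalises $B$ and the opposite Borel subgroup. Hence it lies in $X=N_v\cap K^*T\Gamma$. By (b), an element of $K^*T$ fixing $v$ is a scalar, so is trivial. Thus $X$ embeds in $\Gamma$. When $\Gamma=1$ we may use the supports of both $v$ and $w$ here, which gives the last assertion of the theorem.

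If $\tau=1$, take $w$ with support $w_0(S\cup Y)$; then $X_w=1$ by (c).

If $\tau\ne1$, then $\Gamma=\la\tau\ra$ has prime order, and we may assume $X\cong\Gamma$. By (b), $\Lambda^+$ contains a $\tau$-orbit $O$ of length greater than 1. As $X$ permutes the weight spaces for $w_0O$ non-trivially, it moves some $w'\in V$ in their sum, and $w'$ has support $w_0O$. Take $w$ with support $w_0(S\cup O)$ and with component $w'$ on $w_0O$. Again $X_w=1$. \qed

\subsection{Deduction of Theorem \ref{basic}}

{\it Spin modules.} The normaliser of the spin group of $\Omega_{2l-1}(q)$ lies in that of $\Omega^+_{2l}(q)$, so it suffices to treat $\bar G=D_l$ with $l\ge8$. Here $\Gamma=1$. For $l\ge10$, Lemmas \ref{count} and \ref{wts} apply with $k=2^{l-3}$, as $2k>\dim\bar G$.

For $l=8$, identify the roots of $D_8$ and the spin weights with the roots of $E_8$ of even and odd height, respectively. Let $f=\rho$ be half the sum of the positive roots of $E_8$. Then $S$ is the set of simple roots of $E_8$, and (a) holds. Every weight other than $\lambda$ can be raised by a simple root. Hence (b) can fail only if some $\alpha_i$ occurs in no difference $\lambda-\mu$ with $\mu\in S$, in which case $(\lambda_i,\mu)$ is constant on $S$. As $S$ spans, $\lambda_i$ would then be a multiple of $f$, which is absurd.

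For $l=9$, put $\beta=(\frac12,\rho/|\rho|^2)$ and $f=\beta/|\beta|^2$. This is strictly dominant because $|\rho|>2$. The sets $S$ and $\Lambda^+$ contain the weights $(\frac12,\mu)$, with $\mu$ in the corresponding sets for $D_8$. This gives (a), and the differences from $\Lambda^+$ generate at least the root lattice of $D_8$. Since $w_0S$ contains weights with first coordinate $-\frac12$, the weaker form of (b) holds.

{\it The weights of the other modules.} If $p$ is special, we may now apply an automorphism and assume that $\lambda$ is supported on short roots. We also assume that $V$ is not in (4). Then $\Lambda$ is saturated: it contains every dominant weight below $\lambda$. This is Premet's theorem \cite{Pr}, unless $p$ is special or $(\bar G,p)=(G_2,2)$. In the latter case $\bar V$ is a Weyl module. In the former, $\bar V$ is irreducible and restricted for the subgroup generated by the short root subgroups \cite[Theorem 4.1]{Se}. That subgroup has the same root lattice and the same Weyl orbit of $\lambda$, and Premet's theorem applies to it.

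Theorem \ref{crit} applies whenever $\Lambda$ contains the weights in the second column of Table \ref{sets}.

\begin{table}[h]
\caption{}\label{sets}
{\small
\[
\begin{array}{|l|l|l|l|}
\hline
\bar G & \hbox{in }\Lambda & f & \hbox{weights in } S\\
\hline
\hbox{any} & \hbox{all roots} & (f,\alpha_i)=1 & \alpha_1,\dots,\alpha_l\\
C_l,\ l\ge2 & 2\e_1+\e_2 & (2l-1,\dots,3,1) & \e_i-\e_{i+1}-\e_l\ (i<l),\ \ \e_l\\
C_l,\ l\ge4 & \e_1+\e_2+\e_3 & (2l-1,\dots,3,1) & \e_i-\e_{i+1}-\e_l\ (i\le l-2),\ \ \e_l,\\
&&& -\e_{l-3}+\e_{l-2}+\e_{l-1}\\
C_l,\ l\ge4 & \e_1+\dots+\e_4 & \frac12(2l-1,\dots,3,1) & \e_i-\e_{i+1}\ (i<l),\\
&&& -\e_{l-3}+\e_{l-2}+\e_{l-1}+\e_l\\
D_l,\ l\ge4 & \e_1+\e_2+\e_3 & (l-1,\dots,1,0) & \e_i-\e_{i+1}\pm\e_l\ (i\le l-2),\ \ \e_{l-1}\\
\hline
\end{array}
\]}
\end{table}

Indeed, in rows 1, 2, 4 and 5 the cone on $S$ contains the simple roots of $\bar G$, $B_l$, $D_l$ and $B_{l-1}$ respectively, and in row 3 it contains every $\e_i$. This gives (a). In each row $S$ spans, so (b) follows as for $D_8$. Condition (c) matters only for $D_l$ and $E_6$. In row 1, take $Y=\{\alpha_1+\alpha_2,\alpha_1+\alpha_2+\alpha_3\}$ for $D_4$, $\{\alpha_{l-2}+\alpha_l\}$ for $D_l$ $(l\ge5)$, and $\{\alpha_1+\alpha_3\}$ for $E_6$. In row 5, take $Y=\{\e_1+\e_2+\e_l\}$.

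{\it Groups other than unitary groups.} Using triality for $D_4$, Table \ref{sets} covers all remaining weights $\lambda$, except the non-minuscule weights in the spin cosets of the root lattice for $B_l$ $(l\ge3)$ and $D_l$ $(l\ge5)$, and in the non-trivial cosets for $E_6$ and $E_7$. For these $\Gamma=1$. In types $B_l$ and $D_l$, $\Lambda$ contains a spin weight and a weight $(\frac32,\frac12,\dots,\pm\frac12)$, so Lemma \ref{wts} holds with $k=2^{l-2}(l+3)$ and $2^{l-3}(l+3)$ respectively. For $E_6$, $\Lambda$ contains $\lambda_3$ or $\lambda_5$, giving $k=75$. For $E_7$ it contains $\lambda_2$, giving $k=192$. In each case $2k>\dim\bar G$, and Lemma \ref{count} applies.

{\it Unitary groups.} Let $G_0=U_n(q)$. If $\lambda$ is in the root lattice, use row 1. Otherwise $n=2r$ and $\lambda_r\in\Lambda$. Identify the fixed space of $\tau$ with the weight space of $C_r$, and project $\Lambda$ to it by $\mu\mapsto\frac12(\mu+\tau\mu)$. If $r\ge4$, the image contains the weights needed in row 3 or row 4. If $r\le3$, then $\lambda\ne\lambda_r$ by assumption, so $\Lambda$ contains $\lambda_1+\lambda_{r-1}$. The image then contains the weights needed in row 1 (for $r=2$) or row 2 (for $r=3$).

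The corresponding $f$ is strictly dominant for $\bar G$, and (a) holds because $S$ is $\tau$-stable. If (b) failed, the projection of some $\lambda_i$ would have constant inner product with the projection of $S$. It would then be a multiple of $f$, which is impossible as $r\ge2$. \qed

\section{Bases for some small modules}\label{small}

\subsection{Spaces of forms}

\begin{lem}\label{herm}
\begin{itemize}
\item[{\rm (i)}] If $G_0=L_n(q)$ and $V=S^2W$ with $p$ odd, then $b(N)\le2$.
\item[{\rm (ii)}] Let $W=V_n(q^2)$ and $V=W\otimes W^{(q)}$. Then $b(N)\le3$ if $G_0=L_n(q^2)$ with $n\ge3$, and $b(N)\le2$ if $G_0$ is symplectic or orthogonal on $W$ with $n\ge4$.
\end{itemize}
\end{lem}

\begin{proof}
(i) View $V$ as the symmetric forms on $R=\F_q[t]/(t^n)$, and let $\ell(x)$ be the coefficient of $t^{n-1}$ in $x\in R$. A linear map scaling $\ell(xy)$ and $\ell(txy)$ by the same factor commutes with $t$. So it is multiplication by some $r\in R$ with $r^2\in\F_q^*$. As $p$ is odd, $r\in\F_q$.

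(ii) View $V$ as the Hermitian forms on $R=\F_{q^2}[t]/(t^n)$. Modulo $Z$, the group $N$ is induced by linear and conjugate-linear maps of $R$. Conjugation $c$ of the coefficients fixes $\ell(x\bar y)$ and $\ell(tx\bar y)$. So, as in (i), an element fixing these two forms is induced by $r$ or $rc$, with $r\in R^*$.

Let $\phi$ be a non-degenerate form for which $R=\la1,\dots,t^{k-1}\ra\perp t^kR$, where $2k\le n$, and whose Gram matrix is not proportional to its conjugate. If $r$ or $rc$ preserves $\phi$ up to a scalar, it stabilises $\la1,\dots,t^{k-1}\ra$, and this forces $r$ to be a scalar. The condition on the Gram matrix then excludes $rc$.

In the linear case, take as third vector such a Hermitian form $\phi$, with $k=1$. In the other cases, identify $W$ with $R$ so that the invariant bilinear form is such a $\phi$, with $k=2$.
\end{proof}

\begin{lem}\label{alt}
\begin{itemize}
\item[{\rm (i)}] If $G_0=PSp_{2l}(q)$ with $l\ge4$, and $V=V(\lambda_2)$, then $b(N)\le2$.
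\item[{\rm (ii)}] If $G_0=L_n(q)$ with $n\ge5$, $n\ne6$, and $V=\wedge^2W$, then $b(N)\le3$.
\item[{\rm (iii)}] If $G_0=U_n(q^{1/2})$ with $n\ge5$, and $V=\wedge^2W$, then $b(N)\le2$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a symplectic form on $\F_q^{2l}$ which is antidiagonal in $2\times2$ blocks. Writing alternating forms as $(Xx,y)$ identifies them with the $l\times l$ matrices $X$ over $M_2(\F_q)$ that have scalar antidiagonal entries and satisfy $X_{ij}=X_{l+1-j,l+1-i}^*$, where $*$ is the adjugate.

For $l\ge3$, let $X$ have entries $1$ in the positions $(i,i+1)$, $(1,3)$ and $(l-2,l)$, and $0$ elsewhere. Let $Y$ be a strictly lower triangular member of this space with all $Y_{i+1,i}$ invertible. The kernels of the powers of $X$ and of $Y$ form opposite flags.

(i) The module $V$ consists of the elements of reduced trace zero, modulo any scalars among them. As $l\ge4$, we may choose $Y_{21},Y_{31}$ to generate $M_2(\F_q)$. Suppose $g\in GSp_{2l}(q)$ satisfies $gXg^{-1}=\gamma X+\delta$ and $gYg^{-1}=\gamma Y+\delta'$. By nilpotence $\delta=\delta'=0$, so $g=\diag(g_1,\dots,g_l)$. Now $g_ig_{i+1}^{-1}=\gamma=g_1g_3^{-1}$, so $\gamma=1$ and all $g_i$ are equal. They commute with $Y_{21}$ and $Y_{31}$, so $g$ is a scalar.

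(ii) For $n=2l\ge8$, the forms $1,X,Y$ are a base, by the proof of (i). For $n=2s+1$, take a basis $e_1,\dots,e_s,f_0,\dots,f_s$ of $W$, and put
\[
v_1=\sum e_i\wedge f_{i-1},\qquad v_2=\sum e_i\wedge f_i,\qquad v_3=f_0\wedge f_s.
\]
Let $g\in GL(W)$ scale these by a common factor. Over $K$, the radicals of the forms $av_1+bv_2$ on $W^*$ trace out a rational normal curve in $\la f_0^*,\dots,f_s^*\ra$. Each is fixed by $g$, so $g$ is a scalar on this subspace. After rescaling, $g$ stabilises $\la e_1,\dots,e_s\ra$ and $gf_j=f_j+\sum_ic_{ij}e_i$.

From $v_3$ we see that the common factor is 1 and $c_{i0}=c_{is}=0$. From $v_1$ and $v_2$ we get $ge_i=e_i$, $c_{i,j-1}=c_{j,i-1}$ and $c_{ij}=c_{ji}$ for $1\le i,j\le s$. So $c_{ij}$ depends only on $i+j$, and $g=1$.

(iii) Let $n=2l$. The unitary group of the form $(x,\bar y)$ acts by $X\mapsto\bar g^{-1}Xg$. Take $Y_{21}=\left(\begin{smallmatrix}0&1\\ \theta&0\end{smallmatrix}\right)$ with $\theta\ne\bar\theta$. Suppose $Xg=\gamma\bar gX$ and $Yg=\gamma\bar gY$. Then $g$ stabilises the kernels of the powers of $x\mapsto\overline{Xx}$ and $x\mapsto\overline{Yx}$, so it is block diagonal. The equations $g_{i+1}=\gamma\bar g_i$ and $g_3=\gamma\bar g_1$ show that all blocks equal one matrix $h=\gamma\bar h$. This commutes with $Y_{21}$ and $\bar Y_{21}$, so is a scalar.

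For odd $n$, use $1\times1$ blocks and the symmetric antidiagonal form. The matrices now have zero antidiagonal and satisfy $X_{ij}=-X_{n+1-j,n+1-i}$. The positions $(i,i\pm1)$ and $(1,3)$ avoid the antidiagonal, so the same argument applies, with entries $\pm1$.
\end{proof}

\subsection{Modules built from composition algebras}

We use the standard models of the small modules, for which see \cite{GPR,Ro,SV}. Let $\Oct$ be the split octonion algebra, with norm $\nu$. In Zorn's vector matrices, let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be the standard bases of the two off-diagonal positions, and put
\[
u_1=a_1,\qquad u_2=a_2,\qquad u_3=a_3+b_1.
\]
These have norm and trace zero, and they generate $\Oct$. The traces of $u_1u_3$ and $(u_1u_2)u_3$ are non-zero.

The three 8-dimensional modules for $D_4$ may be identified with $\Oct$ so that $G_2=\Aut(\Oct)$ acts naturally on each. In the adjoint group of type $D_4$,
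\begin{equation}\label{tri}
\hbox{the stabiliser of $\la1\ra$ in any two of these modules is $G_2$.}
\end{equation}

\begin{lem}\label{oct}
For the minimal or spin module, we have $b(N)\le4$ if $G_0=\Omega_7(q)$ or $P\Omega_{10}^+(q)$; $b(N)\le3$ if $G_0=G_2(q)$, $\Omega_9(q)$ or $P\Omega_8^-(q^{1/2})$; and $b(N)\le2$ if $G_0={}^3D_4(q^{1/3})$ or $P\Omega_{10}^-(q^{1/2})$.
\end{lem}

\begin{proof}
If $g\in G_2$ multiplies $u_1,u_2,u_3$ by $\gamma$, the two non-zero traces give $\gamma^2=\gamma^3=1$, so $g=1$. When $p=2$, each coset of $\la 1\ra$ in $1^\perp$ has a unique singular vector, so the same holds on $1^\perp/\la1\ra$. This deals with $G_2(q)$. For $\Omega_7(q)$ the stabiliser of $1$ is $G_2(q)$ by (\ref{tri}), so $1,u_1,u_2,u_3$ is a base.

In the twisted cases let $\theta$ generate $\F_q$ over $\F_{q_0}$. For twisted $D_4$, choose $\tau$ to centralise $G_2$. An element of $N$ fixing $1\in V$ also fixes $\la1\ra$ in the $\tau$-conjugate module, so it lies in $G_2(q_0)$. Hence $1,\,u_1+\theta u_2,\,u_3$ is a base for $P\Omega_8^-(q_0)$, and $1,\,u_1+\theta u_2+\theta^2u_3$ is a base for ${}^3D_4(q_0)$.

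The spin module for $D_5$ is $\Oct\oplus\Oct$. The map $\pi(a,b)=(\nu(a),\bar ab,\nu(b))$ to the natural module is equivariant up to scalars. The stabiliser of the singular 1-spaces $\la\pi(1,0)\ra$ and $\la\pi(0,1)\ra$ is a Levi subgroup $D_4T_1$, which stabilises both summands. By (\ref{tri}), the stabiliser of $(1,0)$ and $(0,1)$ in $K^*\bar G$ is therefore $G_2$. So $(1,0),(u_1,0),(0,1),(u_2,u_3)$ is a base for $P\Omega_{10}^+(q)$.

Take $B_4$ to be the stabiliser of $\la(1,0,1)\ra$. An element of $K^*B_4$ fixing $(1,0)$ fixes both the above singular 1-spaces. So $(1,0),(u_1,1),(u_2,u_3)$ is a base for $\Omega_9(q)$.

For $P\Omega_{10}^-(q_0)$, choose $F$ to interchange the two singular 1-spaces and to act in the standard way on $D_4$. Let $g\in N$ fix $(1+\theta u_1,0)$ and $(u_2,1+\theta u_3)$. It fixes one of the singular 1-spaces, hence both. So it acts on each summand as a scalar multiple of a similarity defined over $\F_{q_0}$. The plane $\la1,u_i\ra$ has a unique singular 1-space. By Lemma \ref{ext}(i), $g$ therefore fixes $(1,0)$, $(u_1,0)$, $(0,1)$ and $(0,u_3)$, as well as $(u_2,0)$. Hence $g=1$.
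\end{proof}

Now let $C$ be a composition algebra over $\F_q$, and let $J$ be the quadratic Jordan algebra of Hermitian $3\times3$ matrices over $C$ with diagonal entries in $\F_q$. It has cubic norm $\det$, diagonal idempotents $e_i$, and off-diagonal Peirce spaces $C[ij]$. If $C\ne\Oct$, choose any generators $u_1,u_2,u_3$ of $C$, with $u_1$ non-zero and singular when $\dim C=4$. Put
\[
x_1=e_1,\qquad x_2=e_2+u_1[12]+1[13],\qquad x_3=1[12]+u_2[13]+u_3[23].
\]
Note that $\det x_2=-1$. An automorphism fixing these elements preserves the Peirce spaces of $e_1$, so it fixes $e_2$. It then fixes every displayed summand, and these generate $J$. Thus
\begin{equation}\label{gen}
\Aut(J)_{x_1,x_2,x_3}=1.
\end{equation}

\begin{lem}\label{jordan}
We have $b(N)\le4$ for $(G_0,d)=(L_6(q),15)$ and $(E_6(q),27)$; $b(N)\le3$ for $PSp_6(q)$ on $V(\lambda_2)$ and $F_4(q)$ on its minimal module; and $b(N)\le2$ for $({}^2E_6(q^{1/2}),27)$.
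\end{lem}

\begin{proof}
Take $C=M_2(\F_q)$ or $\Oct$. In the first two cases $V=J$, the group $N$ consists of similarities of $\det$, and $N_1=\Aut(J)$. So $1,x_1,x_2,x_3$ is a base.

In the next two cases $N=Z\times\Aut(J)$, and $V$ is the trace zero subspace of $J$, taken modulo $\la1\ra$ if $p=3$. Let $z=1-3e_1$ if $p\ne3$, and $z=e_1-e_2$ if $p=3$. Suppose $g\in\Aut(J)$ multiplies the images in $V$ of $z$, $x_2-e_1$ and $x_3$ by $\gamma$. If $p\ne3$, the repeated eigenvalue of $z$ shows that $\gamma=1$, so $g$ fixes $e_1$. If $p=3$, then $z$ has distinct eigenvalues, so $g$ permutes the $e_i$. The three off-diagonal entries of $x_2$ are zero, non-zero singular, and non-singular. Hence $g$ fixes each $e_i$, and $\gamma=1$. In both cases $g=1$ by (\ref{gen}).

For ${}^2E_6(q_0)$, take $J$ over $\F_{q_0}$ and $V=J\otimes\F_q$, with conjugation $\sigma$. The elements of $N$ preserve, up to scalars, both $\det$ and the Hermitian form obtained from the trace form. So the map $v\mapsto U_v(\sigma v)$ is equivariant up to scalars. Let $g\in N$ fix
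\[
v=e_1+u_2[23],\qquad w=e_2+(1+\theta u_1)[12]+(1+\theta u_3)[13].
\]
As $U_v(\sigma v)=v^3=e_1$, the element $g$ lies in the parabolic subgroup fixing $\la e_1\ra$. It also lies in the image of this subgroup under $F$, which is the opposite parabolic. So $g$ preserves the Peirce spaces of $e_1$ and fixes $e_1$ and $e_2$. In the same way it preserves those of $e_2$.

As for $P\Omega_{10}^-(q_0)$, it follows that $g$ fixes $1[12]$, $u_1[12]$, $1[13]$, $u_3[13]$ and $u_2[23]$. Since $\det(e_2+1[13])\ne0$, it preserves $\det$, so it fixes $e_3$. Thus $g$ is an automorphism fixing a generating set, and $g=1$.
\end{proof}

\begin{lem}\label{fts}
We have $b(N)\le3$ for $(G_0,d)=(L_6(q),20)$, $(U_6(q),20)$, $(P\Omega_{12}^+(q),32)$ and $(E_7(q),56)$. We have $b(N)\le2$ for $PSp_6(q)$ on $V(\lambda_3)$ with $p$ odd, and for $(\Omega_{11}(q),32)$ and $(P\Omega_{12}^-(q^{1/2}),32)$. Also $b(E)\le2$ for $(U_6(2),20)$.
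\end{lem}

\begin{proof}
For $C=\F_q$ ($p$ odd), $\F_q\times\F_q$, $\F_{q^2}$, $M_2(\F_q)$, $\Oct$, the Freudenthal module $V=\F_q\oplus J\oplus J\oplus\F_q$ is the stated module for $PSp_6(q)$, $L_6(q)$, $U_6(q)$, $P\Omega_{12}^+(q)$, $E_7(q)$ respectively. The summands are the weight spaces, of weights $3,1,-1,-3$, of a cocharacter $\chi$ whose centraliser $L$ is a maximal Levi subgroup. Put
\[
v=(1,1,0,0),\qquad w=(0,0,y,1),\qquad\hbox{where }\det y\ne0.
\]
The cubic $\det$ is a semi-invariant of $L$. So for any maximal torus of $L$, three weights in the support of $1\in J$ add up to a positive multiple of $\chi$. The same holds for $y$ and $-\chi$. By Lemma \ref{kempf}, $N_{v,w}$ normalises $P(\chi)$ and $P(-\chi)$, and so stabilises the four summands.

On the first copy of $J$ it acts by similarities fixing $1$, that is, by automorphisms. It fixes the two outer summands pointwise, so it preserves the symplectic form, which pairs the two copies of $J$ by the trace form. Therefore $N_{v,w}\le\Aut(J)_y$, acting in the same way on both copies. Taking $y=x_2$ and the third vector $(0,x_1,x_3,0)$, we obtain $b(N)\le3$ from (\ref{gen}).

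For the other assertions, take $y$ to be a symmetric matrix over $\F_q$ with irreducible characteristic polynomial. (Use a generator of $\F_{q^3}$ and a self-dual basis.) If $C=\F_q$, the centraliser of $y$ in $\Aut(J)=SO_3(q)$ is trivial.

If $C=\F_4$, the centraliser of $y$ in $PGU_3(2)$ has order 3. It is generated by the image of some $a\in GU_3(2)$ of order 9, with $\det a\ne1$. This element is induced by $\diag(a,a)\in GU_6(2)$, whose determinant is not 1. So $E_{v,w}=1$.

Let $C=M_2(\F_q)$. The natural module for $D_6$ is $U\oplus U'$, a sum of two copies of the symplectic 6-space, with quadratic form given by the symplectic pairing. The element $y$ makes $U$ a 2-space over $\F_{q^3}$, whose $\F_{q^3}$-lines are totally isotropic. Elements of $N_{v,w}$ act projectively as $\diag(g,g)$ with $g\in GL_2(q^3)$. If $u,u'$ are not perpendicular, they form an $\F_{q^3}$-basis. So only the identity of $N_{v,w}$ fixes the non-singular 1-space $\la(u,u')\ra$. This proves the result for $\Omega_{11}(q)$.

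Finally, a 12-space of minus type over $\F_{q_0}$ is the sum of a hyperbolic plane and five anisotropic planes. Hence its conjugation $\sigma$ can be placed so that $U\cap\sigma U=\la u\ra$ and $U'\cap\sigma U'=\la u'\ra$, with $u,u'$ not perpendicular. If $\diag(g,g)$ commutes projectively with $\sigma$, then $gu=su$ and $gu'=tu'$ with $s,t\in\F_q$. Suppose $s\ne t$. The eigenspaces of $\diag(g,g)$ are then complementary totally singular 6-spaces, so they belong to the same family, and $\sigma$ permutes them. But $\sigma$ interchanges the two families. Hence $g$ is a scalar.
\end{proof}

\subsection{Two counting arguments}

\begin{lem}\label{d7}
We have $b(N)\le2$ for the spin modules of $P\Omega_{14}^+(q)$ and $\Omega_{13}(q)$.
\end{lem}

\begin{proof}
It suffices to treat $D_7$. By \cite[Table 1.2]{GL} it has a dense orbit on 1-spaces, with stabiliser $G_2\wr2$. The composition factors of $\bar V$ for $G_2\times G_2$ are those of $\Oct\otimes\Oct$. By the Lang--Steinberg theorem, some $v\in V$ has $N_v\cong G_2(q)\wr2$.

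Let $M$ be the minimal $G_2$-module. If $x$ or $y$ has $\kappa\ge k$ on $M$, then $(x,y)$ has $\kappa\ge8k$ on $\bar V$. Among the elements of prime order in $G_2(q)$, the $q^6-1$ long root elements have $\kappa=2$ on $M$. The other involutions have $\kappa=3$, as do the elements of order 3 with centraliser $A_2$ when $p=2$. All these, together with the identity, number fewer than $2q^8$, and the rest have $\kappa\ge4$.

There are fewer than $q^{14}$ involutions in $N_v$ outside $G_2(q)^2$, and they have $\kappa\ge16$ by Lemma \ref{wts}. So the proportion of vectors with non-trivial stabiliser in $N_v$ is less than
\[
q^{12-16}+4q^{16-24}+q^{28-32}+q^{14-16}<1.\qedhere
\]
\end{proof}

\begin{lem}\label{ree}
We have $b(N)\le2$ for $(G_0,d)=({}^2B_2(q),4)$, $({}^2G_2(q),7)$ and $({}^2F_4(q)',26)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{count} with the following data for $N/Z$.
\[
\begin{array}{l|c|c|c|c}
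 & \hbox{involutions} & \kappa\ge & \hbox{other elements of }\mathcal P & \kappa\ge\\
\hline
{}^2B_2(q),\ q\ge8 & <q^3 & 2 & <q^5 & 3\\
{}^2G_2(q),\ q\ge27 & <q^4 & 3 & <q^7 & 4\\
{}^2F_4(q) & <2q^{14} & 10 & <q^{26} & 14
\end{array}
\]
These groups contain no long root elements, which gives the bounds for unipotent elements (see \cite{La} for the Jordan forms). Semisimple elements of odd prime order are regular in the first two groups. In the third, their centralisers have at most six short roots, so their fixed spaces have dimension at most 8. By self-duality their other eigenspaces have dimension at most 12.
\end{proof}

\subsection{The exact values}

We shall use two standard facts about a connected $F$-stable group $H$. If $H$ is not a torus, then $H^F$ contains a non-trivial unipotent element. If $H$ is a torus, then $|H^F|\ge(q-1)^{\dim H}$, and $H^F\ne1$ unless $H$ is split.

\begin{lem}\label{exact}
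Theorem $\ref{two}${\rm (ii)} holds.
\end{lem}

\begin{proof}
Lemmas \ref{herm}--\ref{fts} give $b(N)\le b$ in every row of Table \ref{tab}. It remains to prove the lower bounds and to treat the exceptions. In every row $|E|>|V|$, so $b(E)\ge2$.

{\it Orbit sizes.} For $\wedge^2W$ $(n\ge5)$, $\Omega_9(q)$, $P\Omega_{12}^+(q)$ and $E_7(q)$ we have $|E|>|V|^2$, so $b(E)\ge3$. For $G_2(q)$ and $F_4(q)$, the invariant bilinear form bounds orbits on pairs by $q^{2d-1}<|E|$. When $d=8$, the invariant quadratic form bounds orbits on independent pairs by $2q^6(q^7+q^4)$, and on independent triples by $q^{13}(q^7+q^4)$. These numbers are less than $|E|$ for $P\Omega_8^-(q^{1/2})$ and $\Omega_7(q)$ respectively.

{\it The groups $P\Omega_{10}^+(q)$ and $E_6(q)$.} The variety of long root subgroups is complete, so the triples in $\bar V$ fixed by some long root subgroup form a closed set. We claim that this set is dense.

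For $D_5$, the pair of 1-spaces $\la(1,0)\ra,\la(0,1)\ra$ has a stabiliser $G_2T_1$ of codimension 30, so its orbit is dense. The two coordinates of a generic third vector generate a quaternion algebra, which is fixed pointwise by a long root $A_1$ in $G_2$. For $E_6$, a generic triple is conjugate, after scaling, to
\begin{equation}\label{normal}
(1,\ \hbox{a diagonal matrix},\ \hbox{a matrix with scalar entries in positions $12$ and $13$}).
\end{equation}
This is fixed by the stabiliser in $G_2$ of the remaining off-diagonal entry, which again contains a long root subgroup. This proves the claim. So every triple in $V$ is fixed by a non-trivial unipotent element of $E$, and $b(E)\ge4$.

{\it The modules $\wedge^2W$ for $L_6(q)$ and $V(\lambda_2)$ for $PSp_6(q)$.} The normal form (\ref{normal}) is also valid for $C=M_2(K)$, and each element of $C$ has a stabiliser of positive dimension in $\Aut(C)$. By semicontinuity, every triple in $\wedge^2W$, and every pair in $V(\lambda_2)$, has a stabiliser of positive dimension in the image of $\bar G$. Its group of rational points has order at least $q-1$, and meets $E$ in a subgroup of index at most $(2,q-1)$. Hence $b(G)=b$ if $q\ge4$, or if $q=3$ and $G\ge\hat E$.

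Let $q\le3$. In terms of $3\times3$ matrix units, put $X=E_{12}+E_{23}$ and $Y=E_{12}+E_{31}$. Then $X^2=E_{13}$, $Y^2=E_{32}$ and $XY=E_{21}$, so $X$ and $Y$ generate $M_3(\F_q)$. Also $X^2Y^2XY\ne0=YXY^2X^2$, so $(X,Y)$ is not conjugate to $(X^T,Y^T)$. Regard $\diag(X,X^T)$ and $\diag(Y,Y^T)$ as self-adjoint operators on the symplectic 6-space, and hence as elements of $J$. Their centraliser in $\Aut(J)=PGSp_6(q)$ is $D=\{\diag(tI,I):t\in\F_q^*\}$.

Together with $1$, they give a triple in $\wedge^2W$ with stabiliser $D$ in $N$. They also give a pair in $V(\lambda_2)$ with stabiliser $D$: for $q=3$, nilpotence rules out adding scalars, and the characteristic polynomial $t^3-2$ of $X+Y$ rules out a change of sign. Now $D=1$ for $q=2$, while for $q=3$ we have $|D|=2$ and $\hat E=ED$. This gives (ii)(a).

{\it The module $W\otimes W^{(q)}$.} Here $\bar V=M_n(K)$, acted on by $GL_n\times GL_n$, and $F$ interchanges the factors. The stabiliser of a pair is connected. By Kronecker's classification of pencils, it is a torus only if the pair is equivalent to a pair of diagonal matrices with $n$ distinct ratios. We may assume that we are in this case. The stabiliser in $SL_n(q^2)$ is then isomorphic to a maximal torus of $SU_n(q)$, so it has order
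\[
\frac1{q+1}\prod\left(q^{n_i}-(-1)^{n_i}\right)\ge\frac{(q^2-1)^{n/2}}{q+1},
\]
where the $n_i$ are the degrees of the irreducible factors of the determinant of the pencil. This exceeds the order $(n,q+1)$ of the kernel, unless $(n,q)=(3,2)$.

For $(n,q)=(3,2)$, the pair $(1,y)$, with $y$ symmetric and irreducible, is a base for $E$. Here $|N:E|=6$. Suppose $E_{v,w}=1$. The torus contributes a subgroup of order at least 3 to $N_{v,w}$. Transposition fixes diagonal matrices, so by Lang--Steinberg $N_{v,w}$ also contains an element outside $PGL_3(4)$. Hence $N_{v,w}$ maps onto $N/E$, and $G_{v,w}\ne1$ whenever $G>E$.

{\it The module $\wedge^3W$.} A generic vector is fixed by $SL_3\times SL_3$, which acts on a second vector through a pair of matrices $(X,Y)\mapsto(gXh^{-1},hYg^{-1})$. So a generic pair, and hence every pair $v,w\in V$, has a connected stabiliser $H\le SL_6$ of dimension at least 2. We may assume that $H$ is a torus, diagonal in some basis of $W\otimes K$.

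The weights of $\wedge^3W$ that vanish on $H$ span a space of dimension at most 3. Choose a basis from among them. It corresponds to at most three 3-subsets of $\{1,\dots,6\}$, and we record for each index which of these subsets contain it. If two indices had the same record, a root subgroup would fix $v$ and $w$. So the records are six distinct vertices of a cube. Each face contains three of them, so they form three antipodal pairs. It follows that
\[
H=\{\diag(a,a,b,b,c,c):abc=1\},\qquad v,w\in M=W_1\otimes W_2\otimes W_3,
\]
where the $W_i$ are the weight spaces of $H$. If $q\ge3$, then $|H^F|\ge4$, while the kernel of the action has order at most 3. So $b(E)=3$.

Let $E=L_6(2)$. We may assume that $H$ is split, so the $W_i$ are defined over $\F_2$. The pair $v,w$ is a $2\times2\times2\times2$ tensor. The determinants of its three $4\times4$ flattenings have sum zero, with suitable signs \cite{LT}, so over $\F_2$ one of them vanishes. After renumbering, there is a non-zero $\phi:W_1\to W_2$ such that the functional $x\otimes x'\mapsto\phi(x)\wedge x'$ on $W_1\otimes W_2$ annihilates $v$ and $w$. Then $1+\phi\in E$ fixes both, and $b(E)=3$.

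Let $E=U_6(2)$, so that $|N:E|=6$. By Lemma \ref{fts}, $b(E)=2$. Up to the factor $q$, the map $F$ acts on the three weights of $H$ as minus a permutation. So the image of $H$ in $GL(\bar V)$ is not split, and has at least three rational points. The graph automorphism defined by a symplectic form $W_1\perp W_2\perp W_3$ acts as a scalar on $M$. By Lang--Steinberg, $N_{v,w}$ therefore also contains an element outside $PGU_6(2)$. As before, $b(G)=3$ whenever $G>E$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{two}}\label{proof}

Assume throughout that $V$ is not natural.

\begin{lem}\label{cross}
Theorems $\ref{main}$ and $\ref{two}$ hold if $G_0\notin\Lie(p)$.
\end{lem}

\begin{proof}
By Lemma \ref{lee}(i), we may assume that $G_0$ is sporadic, or is ${\rm Alt}_m$ with $m=7$ or $m\ge9$. By Lemma \ref{ext}(ii), we may assume that $\F_q$ is the least field of definition of $V$. Then $V$ is an irreducible $\F_pE$-module. If $p\nmid|E|$, then $N$ is a $p'$-group, and every coprime linear group has a base of size 2 by \cite{HP}. So let $p$ divide $|E|$.

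As $|N:ZE|\le2$, the group $N/E$ is cyclic or an abelian $p'$-group. Such groups have a regular orbit on each faithful module, so $b(N)\le b(E)+1$.

By \cite[Theorem 1.1]{FOS} and \cite[Theorem 1.1]{FMOW}, we have $b(E)=1$ unless $d\le24$ and $q\le25$, or $N=E=Ru<GL_{28}(2)$, where $b(N)=2$. By the base sizes given in \cite[Section 1]{FOS} and \cite[Table 1]{FMOW}, we have $b(E)\le2$ unless $(E,d,q)$ is one of
\[
\begin{array}{l}
({\rm Alt}_7,4,2),\ ({\rm Alt}_9,8,2),\ (M_{12},10,2),\ (2.M_{12},6,3),\ (M_{22},10,2),\ (3.M_{22},6,4),\\
(M_{23},11,2),\ (M_{24},11,2),\ (2.Suz,12,3),\ (Co_2,22,2),\ (Co_1,24,2).
\end{array}
\]
In these cases $Z\le E$, so $N$ is itself one of the covering groups treated in those papers, and they give $b(N)=3$.
\end{proof}

From now on $G_0\in\Lie(p)$. Until the final paragraph we assume that $\F_q$ is the least field of definition of $V$. Our aim is to show that
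\begin{equation}\label{aim}
b(N)\le2\hbox{ unless $(G_0,V)$ is in Table \ref{tab}}.
\end{equation}
For $G_0=L_n(q_0)$ this follows from Lemmas \ref{lee}(ii) and \ref{herm}(i), so suppose that $G_0$ is not linear.

The group ${}^2F_4(2)'$ has two modules of dimension 2048 which do not extend to ${}^2F_4(2)$. It is generated by fewer than 25 conjugates of any non-identity element, since its order is less than $2^{25}$. So $\kappa>80$ on these modules, and Lemma \ref{count} applies. In all other cases, Steinberg's theorems \cite{St} give
\[
\bar V=V_1\otimes\dots\otimes V_m,
\]
where each $V_i$ is a Frobenius twist of a module with basic highest weight. Let $d_i=\dim V_i$, with $d_1\le\dots\le d_m$. Call $V$ {\it extendible} if $G_0$ is a Suzuki or Ree group, or $G_0$ is unitary and $V$ is not self-dual, or $m=1$ and the highest weight is not fixed by $\tau$.

If $V$ is not extendible and $m=1$, then (\ref{aim}) follows from Theorem \ref{basic} and Lemmas \ref{alt}(i), \ref{fts} and \ref{d7}.

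\begin{lem}\label{product}
Statement $(\ref{aim})$ holds if $V$ is not extendible and $m\ge2$.
\end{lem}

\begin{proof}
In the unitary case all $V_i$ are self-dual. So in all cases $d_1\ge4$ and $\dim\bar G\le\frac12d_1(d_1+1)$. The $q$-power map permutes the factors, so $q_0\le q^m$ (see \cite[5.4.6]{KL}). Let $\Delta$ be the quotient of $N/Z$ by its group of inner-diagonal automorphisms. It permutes the factors through a semiregular cyclic group, and the kernel consists of graph automorphisms of $\bar G$. Hence $|\Delta|\le6m$ and $|N/Z|<|\Delta|\,q_0^{\dim\bar G}$.

Let $x\in N/Z$ have prime order $r$. If $x$ permutes $r$ factors of dimension $n$ cyclically, it acts on their product as a multiple of the cyclic shift, in a suitable basis. Then
\begin{equation}\label{shift}
\kappa(x)\ge\frac{n-1}{2n}\,d\ge\frac38\,d.
\end{equation}
Otherwise $x=x_1\otimes\dots\otimes x_m$ with each $x_i$ non-scalar, and Lemma \ref{tens} applies with $k_1=k_2=1$. In either case
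\[
\kappa(x)\ge k:=(d_1+d_2-2)\,d_3\cdots d_m.
\]
If $m\ge3$, then
\[
q^{2k}\ge q_0^{4(d_1-1)d_1^{m-2}/m}\ge12m\,q_0^{d_1(d_1+1)/2},
\]
and Lemma \ref{count} applies.

Let $m=2$. Either $q\ge q_0$, or $q_0=q^2$ and $V_2=V_1^{(q)}$. Suppose first that both factors are Frobenius twists of one natural symplectic or orthogonal module $W$ over $\F_{q_0}$. Then $N$ normalises the image of $SL(W)$. So $b(N)\le2$ by the linear case, or by Lemma \ref{herm}(ii) if $V=W\otimes W^{(q)}$.

Otherwise, the least dimensions of irreducible modules \cite{Lu} show that $k=d_1+d_2-2$ satisfies $q^{2k}\ge2|\Delta|q_0^{\dim\bar G}$, apart from cases (a) and (b) below. The closest cases are $(\bar G,d_1,d_2)=(C_2,4,4)$, $(C_3,6,8)$ and $(D_5,10,16)$ with $q=q_0$, and $(C_3,13,13)$ and $(A_5,20,20)$ with $q_0=q^2$. The exceptions are:
\begin{itemize}
\item[(a)] $q\ge q_0$, $\bar G=D_4$ and $d_1=d_2=8$;
\item[(b)] $q_0=q^2$, and $V_1$ is a spin module for $\Omega_7$, $\Omega_9$, $\Omega_{10}^+$ or $\Omega_{12}^+$, or a minimal module for $G_2$, $F_4$, $E_6$ or $E_7$.
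\end{itemize}
In these cases $q_0\ge4$ and $\Delta$ acts faithfully on the two factors. By Lemma \ref{wts} we may take $k_1=k_2=2$ in Lemma \ref{tens}. Together with (\ref{shift}), this lets us replace $k$ by $\min\left(4d_1-8,\frac12d_1(d_1-1)\right)$. This is 24 in (a), and is at least $\dim\bar G+1$ in (b). So Lemma \ref{count} applies again.
\end{proof}

In particular, (\ref{aim}) now holds for all untwisted groups.

\begin{lem}
Statement $(\ref{aim})$ holds if $V$ is extendible.
\end{lem}

\begin{proof}
Let $G_1$ be the untwisted group containing $G_0$. It is defined over the same field for Suzuki and Ree groups, and over $\F_{q_0^{|\tau|}}$ otherwise. The field automorphisms of $G_0$ that fix $V$ form the group generated by the $q$-power map. This group contains no non-trivial power of $\tau$, so it permutes the $V_i$ semiregularly. Write $\bar V$ as the product of the conjugates of a set of orbit representatives. The same product defines an irreducible module for a cover of $G_1$, which is stable under the $q$-power map and so is realised over $\F_q$. Diagonal automorphisms extend as well, so $N$ normalises this larger group.

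Hence $b(N)\le2$, unless the module for $G_1$ is natural or in Table \ref{tab}. This leaves $\wedge^2W$ for $U_n(q_0)$; the spin modules for $P\Omega_n^-(q_0)$ with $n=8,10,12$; and the minimal modules for ${}^3D_4$, ${}^2E_6$, ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$. The group $P\Omega_8^-(q_0)$ is in Table \ref{tab}. The others have $b(N)\le2$ by Lemmas \ref{alt}--\ref{fts} and \ref{ree}.
\end{proof}

Finally, suppose that $V$ is realised over a proper subfield of $\F_q$. We claim that Lemma \ref{ext}(ii) gives $b(N)\le2$. This needs checking only for the four rows of Table \ref{tab} with $b=4$. The bases in Lemmas \ref{oct} and \ref{jordan} begin with the pairs $1,u_1$; $(1,0),(u_1,0)$; and $1,e_1$. In each case the second vector spans a distinguished 1-space of the plane: it is the only zero of $\nu$, the only zero of $\pi$, or the double zero of $\det$. This proves the claim, and Theorem \ref{two}(i) follows.

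Parts (ii) and (iii) of Theorem \ref{two} are Lemmas \ref{exact} and \ref{cross}. Theorem \ref{main} follows from Theorem \ref{two}(i),(ii) and Lemma \ref{cross}. \qed

\end{document}
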